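\documentclass{amsart}

\usepackage{amssymb, enumerate}

\title[Orientations of Vertex-Multiplications]{The Koh--Tay Conjecture on Orientations of Vertex-Multiplications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]


\begin{document}

\begin{abstract}
Koh and Tay [Discrete Math.\ 219 (2000), 153--171] conjectured that if every vertex of a graph
of diameter $d\geq 3$ is replaced by at least two independent copies, then the resulting graph
has an orientation of diameter at most $d+1$. We disprove the conjecture for every $d\geq 3$.
For $d\geq 6$ we show that it becomes true when two is replaced by three, so three is the least
number of copies that guarantees such an orientation.
\end{abstract}

\maketitle

\section{Introduction}

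We study orientations of small diameter in graphs whose vertices have been duplicated.
An {\em orientation} of a graph replaces each edge by one of the two arcs between its ends.
For a graph or digraph $H$ we write $d_H(u,v)$ for the length of a shortest path from $u$ to $v$,
and the {\em diameter} of $H$ is the maximum of $d_H(u,v)$ over all ordered pairs of vertices.
The least diameter among the orientations of a graph is its {\em oriented diameter}.
By a theorem of Robbins \cite{Rob1939} it is finite exactly for the connected graphs without a bridge.
Chv\'atal and Thomassen \cite{ChvTho1978} proved that it is NP-hard to compute, and that it can
be quadratic in the diameter.

The two parameters are much closer if every vertex has a twin. Let $s$ assign a positive integer to
each vertex of a graph $G$. The {\em vertex-multiplication} $G(s)$ has $s(v)$ copies of each vertex $v$,
and a copy of $u$ is adjacent to a copy of $v$ if and only if $uv\in E(G)$. If $s$ has the
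constant value $t$, we write $G^{(t)}$. Complete multipartite graphs are the vertex-multiplications
of complete graphs, and the bipartite ones were treated by \v{S}olt\'es \cite{Sol1986} and
Gutin \cite{Gut1989}. Koh and Tay \cite{KohTay2000} proved that if $G$ is a connected graph of
order at least three and diameter $d$, and $s(v)\geq 2$ for all $v$, then the oriented diameter
of $G(s)$ is $d$, $d+1$ or $d+2$. The last value occurs for stars, where $d=2$.
They conjectured that it does not occur for any larger $d$.

\begin{conjecture}[Koh and Tay \cite{KohTay2000}] \label{conj:KT}
If $G$ is a connected graph of diameter $d\geq 3$ and $s(v)\geq 2$ for all $v\in V(G)$,
then $G(s)$ has an orientation of diameter at most $d+1$.
\end{conjecture}

Koh and Tay confirmed the conjecture for cycles \cite{KohTay2000} and for trees \cite{KohTay2006}.
More precise results were obtained for cycles by Ng and Koh \cite{NgKoh2005}, and for trees by Wong
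and Tay \cite{WonTay2020,WonTay2023}. Wong and Tay \cite{WonTay2022} found further support among
Cartesian products. The conclusion is also known to hold when all multiplicities are at least four,
see \cite{GutKohTayYeo2002,KohTay2000} and Section~\ref{sec:open}.
Gutin, Koh, Tay and Yeo \cite{GutKohTayYeo2002} extended both the bound $d+2$ and the conjecture to
digraphs.

Nevertheless the conjecture is false, and for $d=4$ this is quickly seen. Let $G$ be obtained
from $K_{n,n}$ by subdividing every edge once, so that $G$ has diameter four, and orient $G^{(2)}$.
Color each edge of $K_{n,n}$ by the directions of the eight edges at the two copies of its
subdividing vertex. If $n$ is large, some $4$-cycle of $K_{n,n}$ is monochromatic. Let $x$ and $y$
subdivide opposite edges of this cycle. The only $(x,y)$-walks of length at most five in $G$ are the two halves of
the subdivided cycle. Along the cycle, two arcs cannot lead from the first copy of one subdividing
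vertex to the first copy of the next, since these have the same out-neighbors among the vertices
between them. The same holds for second copies. Four arcs therefore lead from the first copy
of $x$ only to the first copy of $y$, and the second copy of $y$ is at distance at least six.

This example extends to all even $d$. Odd diameters need a further idea, which yields the following theorem.

\begin{theorem} \label{theo:counterexamples}
For every integer $d\geq 3$ there are infinitely many graphs $G$ of diameter $d$ such that
$G^{(2)}$ has oriented diameter $d+2$.
\end{theorem}

As graphs can be viewed as symmetric digraphs, the extension of Conjecture~\ref{conj:KT} to digraphs fails as well.
Our second theorem shows that for $d\geq 6$ one more copy of each vertex repairs the conjecture.

\begin{theorem} \label{theo:three-copies}
Let $G$ be a connected graph of diameter $d\geq 6$, and let $s(v)\geq 3$ for all $v\in V(G)$.
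Then $G(s)$ has an orientation of diameter at most $d+1$.
\end{theorem}

Our problem is related to the method of reductions with which Cochran, Czabarka, Dankelmann and
Sz\'ekely \cite{CocCzaDanSze2021} proved another conjecture of Koh and Tay, on the size that forces an
orientation of diameter two. They orient a class of vertices alike towards the rest of the graph,
so that the class behaves as a single vertex. The pairs inside a class must then be served separately, which
they achieve with incomparable out-neighborhoods, following F\"uredi, Hor\'ak, Pareek and Zhu
\cite{FurHorParZhu1998}. For Theorem~\ref{theo:counterexamples}
we build graphs in which every orientation contains a class that is oriented alike, and in which
no edges are left to serve the class separately. For Theorem~\ref{theo:three-copies} we use a reduction
similar to those of \cite{CocCzaDanSze2021}.

The paper is arranged as follows. Section~\ref{sec:alike} collects the facts on vertices that are
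oriented alike, and these suffice for even diameters. In Section~\ref{sec:bands} we introduce bands,
which consist of grids arranged like the vertices of a M\"obius ladder. We show that an orientation
of small diameter has to single out one of any two antipodal grids, and that these choices cannot be made
consistently. Bands of every odd diameter $d\geq 3$ are constructed in Section~\ref{sec:construction}.
Section~\ref{sec:three} describes an orientation of $G^{(3)}$ based on a maximum independent set,
and in Section~\ref{sec:main} we deduce both theorems.

\section{Notation}

Graphs are finite and simple. We write $N_G(v)$ for the set of neighbors of $v$, and $d_G(A,B)$ for the
least distance between a vertex of $A$ and a vertex of $B$. An arc from $u$ to $v$ is indicated by $u\rightarrow v$.
We put $[n]=\{1,\ldots,n\}$. For $i\in\mathbb{Z}_{2m}$, the least absolute value of an integer
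representing $i$ is denoted by $\|i\|$.

The copies of a vertex $v$ in $G(s)$ are $v_0,\ldots,v_{s(v)-1}$, and $\alpha$ is the {\em index} of $v_\alpha$.
Deleting the indices from a directed walk in an orientation of $G(s)$ gives a walk in $G$, and we say that
the directed walk {\em lies over} this walk. Note that if $d_G(x,y)\geq d$, then every
$(x,y)$-walk of length at most $d+1$ is a path, since a repeated vertex would allow us to remove at least two edges.

\begin{definition}
Let $k,r\geq 1$ and $n\geq 2$. The elements of $[n]^k$ are called {\em points}. A {\em row} in direction $j\in[k]$
is a set of $n$ points that agree outside coordinate $j$. The vertices of the {\em grid} $\Gamma(k,n,r)$ are the
points and the pairs $(R,t)$, where $R$ is a row and $t\in[r]$. These pairs are called {\em lines}.
The line $(R,t)$ is adjacent to the points of $R$, and there are no other edges. The {\em label} of $(R,t)$ is
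$(j,t)$, where $j$ is the direction of $R$. A path of length two between two points is a {\em jump}.
\end{definition}

Every point is adjacent to exactly one line with each of the $kr$ labels. Two points $p=(p(1),\ldots,p(k))$
and $q=(q(1),\ldots,q(k))$ are {\em opposite} if they differ in all coordinates. Their {\em box} is then
$\prod_{j=1}^k\{p(j),q(j)\}$.

A jump changes exactly one coordinate. Hence opposite points are at distance $2k$, and any $k$ jumps
that lead from one to the other visit only points of their box. A point is within distance $2k-1$ of
every line, so the grid has diameter $2k$.

\section{Vertices that are oriented alike}
\label{sec:alike}

We begin with the reduction that is needed for Theorem~\ref{theo:three-copies}. It is essentially a lemma of
Koh and Tay \cite{KohTay2000}, and the reductions of \cite{CocCzaDanSze2021} lift orientations in the same way.

\begin{lemma} \label{la:reduction}
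Let $s'(v)\leq s(v)$ for all $v\in V(G)$. Assume that $G(s')$ has an orientation $D$ in which every vertex
is joined to every vertex, itself included, by a directed walk of positive length at most $L$.
Then $G(s)$ has an orientation of diameter at most $L$.
\end{lemma}

\begin{proof}
Choose a map $\phi$ that sends, for each $v$, the copies of $v$ in $G(s)$ onto the copies of $v$ in $G(s')$.
Orient an edge $xy$ of $G(s)$ as $x\rightarrow y$ if $\phi(x)\rightarrow\phi(y)$ in $D$. Given vertices $x$ and $y$
of $G(s)$, take a directed walk of positive length at most $L$ from $\phi(x)$ to $\phi(y)$. Replacing its ends by $x$
and $y$, and its inner vertices by arbitrary preimages, gives a directed $(x,y)$-walk of the same length.
\end{proof}

\begin{definition}
Given an orientation of $G^{(2)}$ and adjacent vertices $u,v$ of $G$, the {\em pattern} of $(u,v)$ is
$M(u,v)=\{(\alpha,\beta)\in\{0,1\}^2: u_\alpha\rightarrow v_\beta\}$.
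\end{definition}

There are $16$ possible patterns. The next lemma is the simplest case of the observation on out-neighborhoods
that underlies the results of \cite{Gut1989,Sol1986}.

\begin{lemma} \label{la:flip}
Let $h$ be a common neighbor of $u$ and $v$ in $G$. If $M(u,h)=M(v,h)$ and
$u_\alpha\rightarrow h_\gamma\rightarrow v_\beta$, then $\beta\equiv\alpha+1\pmod 2$.
\end{lemma}

\begin{proof}
We have $(\alpha,\gamma)\in M(u,h)$ and $(\beta,\gamma)\notin M(v,h)$, so $\alpha\neq\beta$.
\end{proof}

To find vertices with equal patterns we use a standard case of the product Ramsey theorem, see \cite{GraRotSpe1990}.

\begin{lemma} \label{la:box}
For all $k,c\geq 1$ there is an integer $n_0(k,c)$ such that, for $n\geq n_0(k,c)$, every coloring of
$[n]^k$ with $c$ colors has two opposite points whose box is monochromatic.
\end{lemma}

\begin{proof}
Take $n_0(1,c)=c+1$. For $k\geq 2$ put $b=n_0(k-1,c)$ and let $n>\max(b,c^{b^{k-1}})$. Two of the layers
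$[b]^{k-1}\times\{t\}$, where $t\in[n]$, are colored identically. By induction one of them contains a monochromatic box
of dimension $k-1$. Together with the corresponding box in the other layer it forms the required box.
\end{proof}

\begin{lemma} \label{la:even}
Let $G=\Gamma(k,n,1)$, where $n\geq n_0(k,16^k)$. Then every orientation of $G^{(2)}$ has diameter at least $2k+2$.
\end{lemma}

\begin{proof}
Fix an orientation. Color each point $p$ by the list of the patterns $M(p,\ell)$, where $\ell$ runs through the
lines adjacent to $p$ in the order of their labels. By Lemma~\ref{la:box} there are opposite points $x$ and $y$
with a monochromatic box. Since $G$ is bipartite, an $(x,y)$-walk of length at most $2k+1$ has length $2k$,
so it consists of $k$ jumps between points of the box. By Lemma~\ref{la:flip}, a directed walk over it changes
the index at each jump. Hence $x_0$ cannot reach $y_\beta$ within $2k+1$ arcs if $\beta\not\equiv k\pmod 2$.
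\end{proof}

\section{Properties of bands}
\label{sec:bands}

For an odd diameter $2k+1$ we join two grids by a perfect matching between their points, so that the relevant paths
consist of $k$ jumps and one edge of the matching. This edge can make up for the loss in Lemma~\ref{la:flip}, but
we will see that it can do so only by treating its two ends differently.

\begin{definition} \label{def:band}
Let $k,r\geq 1$ and $m,n\geq 2$. A graph $G$ is a $(k,m,n,r)$-{\em band} if for each $i\in\mathbb{Z}_{2m}$ it
contains an induced copy $\Gamma_i$ of $\Gamma(k,n,r)$, with set of points $X_i=\{(i,p):p\in[n]^k\}$ and set of lines $H_i$,
such that the following hold for all $i$.
\begin{enumerate}[{\rm (i)}]
\item No vertex of $X_i$ lies in $\Gamma_j$ for $j\neq i$. The point $(i,p)$ has exactly one neighbor outside $H_i$,
namely $(i+m,p)$. These two points are {\em partners}, and the edge between them is a {\em rung}.
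\item $d_G(H_i,H_{i+m+1})\geq 2k+1$.
\item If $p$ and $q$ are opposite, then every path of length at most $2k+2$ from $(i,p)$ to $(i+m,q)$ consists
of $j$ jumps in $\Gamma_i$, a rung, and $k-j$ jumps in $\Gamma_{i+m}$, for some $j\in\{0,\ldots,k\}$.
\end{enumerate}
\end{definition}

The sets $H_i$ are allowed to overlap, and $G$ may have vertices outside the grids.

\begin{definition}
Let $G$ be a band and fix an orientation of $G^{(2)}$. A point $x$ with partner $x'$ is {\em split} if
one copy of $x$ has arcs to both copies of $x'$, and the other copy of $x$ has arcs from both copies of $x'$.
\end{definition}

This way of orienting a doubled edge is one of the building blocks used in \cite{WonTay2022}. In a band it is forced.

\begin{lemma} \label{la:split}
Let $G$ be a $(k,m,n,r)$-band with $n\geq n_0(k,16^{2kr+1})$, and let $D$ be an orientation of $G^{(2)}$ of diameter at
most $2k+2$. Then $X_i\cup X_{i+m}$ contains a split point for every $i$.
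\end{lemma}

\begin{proof}
Color $p\in[n]^k$ by the following $2kr+1$ patterns: those from $(i,p)$ to its adjacent lines, listed by their labels in $\Gamma_i$;
those from $(i+m,p)$ to its adjacent lines, listed by their labels in $\Gamma_{i+m}$; and $M((i,p),(i+m,p))$.
By Lemma~\ref{la:box} there are opposite points $p$ and $q$ with a monochromatic box. Let $M$ be the last pattern
in the color of this box, and put $x=(i,p)$ and $y=(i+m,q)$.

Condition (iii) implies that $d_G(x,y)\geq 2k+1$. So every $(x,y)$-walk of length at most $2k+2$ is a path, and has
the form described in (iii). Its $k$ jumps change each coordinate once, and hence all its points correspond to
elements of the box. In particular, Lemma~\ref{la:flip} applies to each of its jumps, in either direction.

Let $\beta\in\{0,1\}$. A shortest directed path from $x_0$ to $y_\beta$ changes the index at each of its $k$ jumps.
It also contains one arc over a rung, from an index $\gamma$ in $X_i$ to an index $\delta$ in $X_{i+m}$. Thus
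\[ (\gamma,\delta)\in M \quad\textrm{and}\quad \gamma+\delta\equiv\beta+k\pmod 2. \]
A shortest directed path from $y_0$ to $x_\beta$ crosses its rung in the other direction, and in the same way
it gives a pair
\[ (\gamma',\delta')\notin M \quad\textrm{with}\quad \gamma'+\delta'\equiv\beta+k\pmod 2. \]
As this holds for both values of $\beta$, the set $M$ contains exactly one of $(0,0),(1,1)$ and exactly one of
$(0,1),(1,0)$. Its two elements agree in one coordinate. If they agree in the first, then $(i,p)$ is split,
and if they agree in the second, then $(i+m,p)$ is split.
\end{proof}

\begin{lemma} \label{la:band}
Let $G$ be a $(k,m,n,r)$-band with $n\geq n_0(k,16^{2kr+1})$. Then every orientation of $G^{(2)}$ has diameter at
least $2k+3$.
\end{lemma}

\begin{proof}
Assume that some orientation has diameter at most $2k+2$, and let $J$ be the set of those $i$ for which $X_i$
contains a split point. By Lemma~\ref{la:split}, $J$ contains $i$ or $i+m$ for every $i$.

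We claim that $i\in J$ and $i+m+1\in J$ for some $i$. Otherwise $i\in J$ implies $i+m+1\notin J$, and therefore
$i+1\in J$. Since $J$ is not empty, this gives $J=\mathbb{Z}_{2m}$, in which case the claim holds after all.

Choose split points $x\in X_i$ and $z\in X_{i+m+1}$. Some copy $x_\alpha$ has no arc to a copy of the partner of $x$,
and some copy $z_\beta$ has no arc from a copy of the partner of $z$. By (i), the second vertex of a directed
path from $x_\alpha$ to $z_\beta$ is a copy of a vertex of $H_i$, and its penultimate vertex is a copy of a vertex of
$H_{i+m+1}$. By (ii) the path has length at least $2k+3$, a contradiction.
\end{proof}

\section{Constructing bands of diameter $2k+1$}
\label{sec:construction}

It remains to connect the grids so that the diameter is $2k+1$ while (ii) and (iii) hold.
For $k=1$ there is no room for long connecting paths, and we let neighboring grids share lines.

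\begin{lemma} \label{la:diameter-three}
There is an integer $r$ such that for every $n\geq 2$ there exists a $(1,6,n,r)$-band of diameter three.
\end{lemma}

\begin{proof}
For $S\subseteq\mathbb{Z}_{12}$ let $S^+=S+\{-1,0,1\}$. The {\em width} of $S$ is the maximum of
$\|i-j\|$ over $i,j\in S$, and the empty set has width $0$. A {\em hub} is a pair $(S,T)$ of subsets of $\mathbb{Z}_{12}$
such that $S$ has width at most two, $T$ has width at most four, and $S^+\subseteq T$.

The vertices of $G$ are the hubs and the elements of the sets $X_i=\{i\}\times[n]$, where $i\in\mathbb{Z}_{12}$.
We join $(i,p)$ to $(i+6,p)$ and to every hub $(S,T)$ with $i\in S$. We join distinct hubs $(S,T)$ and $(S',T')$ if
\[ S\cap S'=\emptyset, \qquad S\subseteq T' \qquad\textrm{and}\qquad S'\subseteq T. \]
Let $H_i$ be the set of hubs $(S,T)$ with $i\in S$. It is an independent set, and its cardinality $r$
depends neither on $i$ nor on $n$. Hence $X_i\cup H_i$ induces $K_{n,r}=\Gamma(1,n,r)$, and (i) holds.

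We next show that
\begin{equation} \label{eq:far}
d_G(H_i,H_j)\geq 3 \quad\textrm{whenever}\quad \|i-j\|\geq 5.
\end{equation}
If $d_G(H_i,H_j)\leq 2$, then some vertex $g$ is within distance one of both sets. If $g$ is a hub $(S,T)$, then
$i,j\in T$. If $g\in X_h$, then $\|i-h\|\leq 2$ and $\|j-h\|\leq 2$. In both cases $\|i-j\|\leq 4$. This proves
\eqref{eq:far}, and with it (ii).

For (iii), consider a path of length at most four from $(i,p)$ to $(i+6,q)$, where $p\neq q$. By \eqref{eq:far}, its first or
its last edge is a rung. Removing this rung leaves a path of length at most three between two distinct points
$u,v$ of $X_j$, where $j\in\{i,i+6\}$. The set $N_G(u)\cup N_G(v)$ consists of $H_j$ and the two partners, and it is independent since
$H_j\cap H_{j+6}=\emptyset$. So the remaining path does not have length three. As $u$ and $v$ are non-adjacent and
their common neighbors lie in $H_j$, it is a jump. Thus $G$ is a band.

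By \eqref{eq:far} the diameter is at least three. We show that $d_G(x,y)\leq 3$ for all $x$ and $y$.
\\[1mm]
{\sc Case 1:} $x=(S,T)$ and $y=(S',T')$ are hubs. \\
Consecutive terms of the sequence $x,(\emptyset,T),(\emptyset,T'),y$ are equal or adjacent.
\\[1mm]
{\sc Case 2:} $x=(S,T)$ is a hub and $y\in X_j$. \\
If $S\cup\{j\}$ has width at most four, then consecutive terms of the sequence
$x,(\emptyset,S\cup\{j\}),(\{j\},\{j\}^+),y$ are equal or adjacent. Otherwise $h=j+6$ lies in $S^+$, and hence in $T$.
If $h\in S$, then $x$ is adjacent to the partner of $y$. If $h\notin S$, then $(\{h\},S\cup\{h\}^+)$ is a hub,
because $\|i-h\|\leq 3$ for all $i\in S$. This hub is adjacent to $x$ and to the partner of $y$.
\\[1mm]
{\sc Case 3:} $x\in X_i$ and $y\in X_j$. \\
If $\|i-j\|\leq 2$, then the hub $(\{i,j\},\{i,j\}^+)$ is a common neighbor of $x$ and $y$. If $\|i-j\|\geq 4$, then for the same
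reason $y$ and the partner of $x$ have a common neighbor. If $\|i-j\|=3$, then
$x,(\{i\},\{i\}^+\cup\{j\}),(\{j\},\{j\}^+\cup\{i\}),y$ is a path.
\end{proof}

\begin{lemma} \label{la:odd}
For all $k,n\geq 2$ there exists a $(k,4,n,1)$-band of diameter $2k+1$.
\end{lemma}

\begin{proof}
Take disjoint copies $\Gamma_i$ of $\Gamma(k,n,1)$ for $i\in\mathbb{Z}_8$, join $(i,p)$ to $(i+4,p)$ for all $i$ and $p$, and add a
complete graph on eight new vertices $c^i$, $i\in\mathbb{Z}_8$. To every line $\ell$ attach a new path of length $k-2$,
the {\em leg} of $\ell$, and call its other end $\ell^*$. For $k=2$ this means that $\ell^*=\ell$. Finally, for all
$i\in\mathbb{Z}_8$, $t\in\{1,2\}$, $\ell\in H_i$ and $h\in H_{i+t}$, join $\ell^*$ to $h^*$ by a new path of
length $t+1$, called a {\em connector}, and join each inner vertex of this path to $c^i$.
The resulting graph $G$ satisfies (i).

We first show that the diameter is at most $2k+1$. Assign level $-1$ to the points, the levels $0,\ldots,k-2$ to the vertices of each leg from $\ell$
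to $\ell^*$, level $k-1$ to the inner vertices of connectors, and level $k$ to the vertices $c^i$. Every vertex below level $k$
has a neighbor on the next level, so vertices of levels $a$ and $b$ are within distance $2k+1-a-b$.
This leaves only the pairs with $x\in X_i$ and $y\in V(\Gamma_j)$. If $i=j$, then $d_G(x,y)\leq 2k$.
If $\|i-j\|=t\in\{1,2\}$, then two legs and a connector join each line of $H_i$ to each line of $H_j$ by a path
of length $2k-3+t$, so $d_G(x,y)\leq 2k-1+t$. If $\|i-j\|\geq 3$, then $\|i+4-j\|\leq 1$, and by the previous
cases $y$ is within distance $2k$ of the partner of $x$.

An {\em excursion} is a path between two distinct lines, say $\ell\in H_i$ and $h\in H_j$, whose inner vertices lie outside the grids.
Its {\em span} is $\|i-j\|$. Every path with both ends in the grids decomposes into edges of the grids, rungs and excursions.
We claim that the length of an excursion is bounded as follows.
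\begin{equation} \label{eq:span}
\begin{array}{l|cccc}
\textrm{span} & 0 & 1 & 2 & 3 \textrm{ or } 4\\ \hline
\textrm{length at least} & 2k & 2k-2 & 2k-1 & 2k+1
\end{array}
\end{equation}
Indeed, the excursion consists of the legs of $\ell$ and $h$, of total length $2k-4$, and a path $Q$ from $\ell^*$ to $h^*$
whose second and penultimate vertices have level $k-1$. If $Q$ has length at most three, then it is a connector,
and its length exceeds the span by one. Let $Q$ have length four. A vertex of level $k-1$ has at most one
neighbor on its own level, so the middle vertex of $Q$ has level $k-2$ or $k$. In the first case $Q$ consists of two
connectors of length two. In the second case the middle vertex is some $c^g$, and $i,j\in\{g,g+1,g+2\}$.
In both cases the span is at most two. This proves \eqref{eq:span}.

For (ii), let $P$ be a path from $H_i$ to $H_{i+5}$. It contains an excursion. If it also contains a rung, then this rung lies between
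two edges of the grids, so $P$ has length at least $(2k-2)+3$. If it contains no rung, then the spans of its
excursions add up to at least three. According as there are one, two or more excursions, \eqref{eq:span}
shows that $P$ has length at least $2k+1$, $(2k-2)+(2k-1)$ or $3(2k-2)$. Each of these numbers is at least $2k+1$.
So (ii) holds, and in particular the diameter equals $2k+1$.

For (iii), let $P$ be a path of length at most $2k+2$ from $(i,p)$ to $(i+4,q)$, where $p$ and $q$ are opposite.
Assume that $P$ contains an excursion. There is an edge of a grid before the first excursion and another one after the last,
so the excursions and rungs of $P$ have total length at most $2k$. If there are at least two excursions, then \eqref{eq:span}
forces $k=2$, exactly two excursions, both of span one, and no rung. Such a path cannot lead from $\Gamma_i$ to $\Gamma_{i+4}$.
If there is just one excursion, then either its span is four, or its span is zero and $P$ contains a rung. In both cases the total length
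is at least $2k+1$, a contradiction. Hence $P$ consists of jumps in $\Gamma_i$ and $\Gamma_{i+4}$ and an odd number of rungs.
At least $k$ jumps are needed, so there are exactly $k$ jumps and one rung.
\end{proof}

\section{An orientation with three copies}
\label{sec:three}

Throughout this section $G$ is a connected graph of diameter $d\geq 6$. Let $I$ be an independent set of maximum cardinality,
let $W=V(G)-I$, and let $Y$ be the set of vertices in $W$ that have no neighbor in $W$. Every vertex of $W$ has a neighbor in $I$.

\begin{lemma} \label{la:special}
One can choose exactly one edge at each vertex of $I$ so that every vertex of $Y$ is incident with a chosen edge.
\end{lemma}

\begin{proof}
Let $Y'\subseteq Y$, and let $I'\subseteq I$ be the set of neighbors of vertices in $Y'$. Then $(I-I')\cup Y'$ is independent,
so $|I'|\geq|Y'|$. By Hall's theorem $Y$ can be matched into $I$. Choose the edges of such a matching, and an arbitrary
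edge at each unmatched vertex of $I$.
\end{proof}

We fix such a choice. The chosen edges are {\em special}, and the other edges between $I$ and $W$ are {\em ordinary}.
On each edge inside $W$ we declare one of the two directions to be {\em forward}. The following table defines an
orientation $D$ of $G^{(3)}$. For a step along an edge from $u$ to $v$, the entry in column $\alpha$ is the set of all
$\beta$ with $u_\alpha\rightarrow v_\beta$.
\[
\begin{array}{cl|ccc}
 & \textrm{step} & \alpha=0 & \alpha=1 & \alpha=2\\ \hline
1 & \textrm{inside $W$, forward} & \{0\} & \{0,2\} & \{1\}\\
2 & \textrm{inside $W$, backward} & \{2\} & \{0,1\} & \{0,2\}\\ \hline
3 & \textrm{from $I$ to $W$, ordinary} & \{1\} & \{2\} & \{0,2\}\\
4 & \textrm{from $W$ to $I$, ordinary} & \{0,1\} & \{1,2\} & \{0\}\\ \hline
5 & \textrm{from $I$ to $W$, special} & \{1\} & \{0,2\} & \{2\}\\
6 & \textrm{from $W$ to $I$, special} & \{0,2\} & \{1,2\} & \{0\}
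\end{array}
\]
In each of the three pairs of rows, $\beta$ occurs in column $\alpha$ of one row exactly when $\alpha$ does not occur in column
$\beta$ of the other. So every edge of $G^{(3)}$ receives exactly one direction.

For an $(x,y)$-walk $P$ in $G$ and $Z\subseteq\{0,1,2\}$, let $P(Z)$ be the set of all $\beta$ such that a directed walk over $P$
leads to $y_\beta$ from some $x_\alpha$ with $\alpha\in Z$. It is found by applying the table step by step.

\begin{lemma} \label{la:growth}
Let $P$ be a walk in $G$ that starts at $x$.
\begin{enumerate}[{\rm (a)}]
\item $|P(Z)|\geq|Z|$ for all $Z\subseteq\{0,1,2\}$.
\item If $P$ has length at least four, and $x\in I$ or $\alpha\neq 0$, then $|P(\{\alpha\})|\geq 2$.
\item If $P$ has length at least three and begins with a step from $W$ to $I$, then $P(\{0\})=\{0,1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The entries of each row have distinct representatives. For the six rows we can take $(0,2,1)$, $(2,1,0)$, $(1,2,0)$,
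$(1,2,0)$, $(1,0,2)$ and $(2,1,0)$, respectively.

(b) By (a) it suffices to obtain two indices after at most four steps. At a vertex of $W$, the set $\{1\}$ grows in the next
step. The set $\{2\}$ at a vertex of $W$ either grows in the next step (row 2), or becomes $\{1\}$ at a vertex of $W$ after one
step (row 1) or after two steps (row 4 or 6, followed by row 3 or 5). So it grows within three steps. Finally, a step from $I$ leads to a vertex
of $W$ and produces a set containing $1$ or $2$.

(c) The first step produces $\{0,1\}$ or $\{0,2\}$. The second step uses row 3 or 5 and produces a set containing $\{1,2\}$
at a vertex of $W$. Each of the rows 1, 2, 4 and 6 takes $\{1,2\}$ to $\{0,1,2\}$, and by (a) no index is lost afterwards.
\end{proof}

We call a vertex of $D$ {\em exceptional} if it is the copy $a_1$ of a vertex $a\in I$ of degree one in $G$.

\begin{lemma} \label{la:reach}
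Let $x_\alpha$ and $y_\beta$ be vertices of $D$, possibly equal, where $y_\beta$ is not exceptional. Then $D$ contains a directed walk
of positive length at most $d+1$ from $x_\alpha$ to $y_\beta$.
\end{lemma}

\begin{proof}
Call a walk {\em long} if its length is $d-1$ or $d$. Any two vertices of $G$, equal or not, are joined by a long walk,
since a shortest path can be lengthened by going back and forth along an edge.

If $x\in W$ and $\alpha=0$, then go from $x$ to a neighbor in $I$ and continue along a long walk to $y$. By Lemma~\ref{la:growth}(c)
the required directed walk lies over this walk. So assume that $x\in I$ or $\alpha\neq 0$. Then Lemma~\ref{la:growth}(b) applies to every
walk from $x$ of length at least $d-2$.
\\[1mm]
{\sc Case 1:} $y\in I$, or $y\in W$ and $\beta=2$, or $y\in W-Y$ and $\beta=0$. \\
We claim that $y$ has a neighbor $w$ such that two copies of $w$ have an arc to $y_\beta$. If $y\in I$ and $\beta\in\{0,2\}$,
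use the special edge at $y$ (row 6). If $y\in I$ and $\beta=1$, use an ordinary edge (row 4), which exists as $y_1$ is not
exceptional. If $y\in W$ and $\beta=2$, take $w\in I$ (rows 3 and 5). If $y\in W-Y$ and $\beta=0$, take $w\in W$ (rows 1 and 2).
Over a long $(x,w)$-walk, $x_\alpha$ reaches at least two of the three copies of $w$, and one of these has an arc to $y_\beta$.
\\[1mm]
{\sc Case 2:} $y\in W$ and $\beta=1$. \\
Let $a\in I$ be a neighbor of $y$, and let $w\in W$ be the penultimate vertex of a long $(x,a)$-walk. Over this walk without its last step,
$x_\alpha$ reaches two copies of $w$, so it reaches $w_0$ or $w_2$. Both have an arc to $a_0$ (rows 4 and 6), and
$a_0\rightarrow y_1$ (rows 3 and 5).
\\[1mm]
{\sc Case 3:} $y\in Y$ and $\beta=0$. \\
Let $ay$ be a special edge, so that $a_1\rightarrow y_0$ (row 5), and define $w$ as in Case 2. Then $x_\alpha$ reaches $w_0$ or $w_1$ by a directed walk of length
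$d-2$ or $d-1$. If $w\neq y$, then $wa$ is ordinary, and both $w_0$ and $w_1$ have an arc to $a_1$ (row 4). If $w=y$, then either
$y_0$ has been reached already, or we continue with $y_1\rightarrow a_1\rightarrow y_0$ (rows 6 and 5).
\end{proof}

\begin{lemma} \label{la:delete}
Let $D'$ be obtained from $D$ by deleting the exceptional vertices. Then every vertex of $D'$ is joined to every vertex of $D'$,
itself included, by a directed walk in $D'$ of positive length at most $d+1$.
\end{lemma}

\begin{proof}
Take the directed walk given by Lemma~\ref{la:reach}, and assume that it passes through an exceptional vertex $a_1$. Let $u$
be the neighbor of $a$ in $G$. The edge $au$ is special, so the passage has the form $u_1\rightarrow a_1\rightarrow u_\gamma$ with
$\gamma\in\{0,2\}$. As $G$ is not a star, $u$ has a neighbor $w$ of degree at least two. The walk $u,w,u$ uses the rows $1,2$ or
$2,1$ or $4,3$ or $6,5$, and in each case it takes $\{1\}$ to $\{0,2\}$. So $a_1$ can be replaced by a copy of $w$, and no copy of $w$
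is exceptional. We do this for every such passage.
\end{proof}

\section{Proof of the main results}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{theo:counterexamples}]
If $d=2k$, let $G=\Gamma(k,n,1)$. If $d=3$, let $G$ be the band of Lemma~\ref{la:diameter-three}, and if $d=2k+1\geq 5$,
let $G$ be the band of Lemma~\ref{la:odd}. In each case $G$ has diameter $d$, and the parameters $k$ and $r$ do not depend on $n$.
By Lemmata~\ref{la:even} and~\ref{la:band}, for all sufficiently large $n$ every orientation of $G^{(2)}$ has diameter at
least $d+2$. Equality is attained by the theorem of Koh and Tay quoted in the introduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:three-copies}]
The digraph $D'$ of Lemma~\ref{la:delete} is an orientation of a vertex-multiplication of $G$ in which every vertex has
two or three copies. Lemma~\ref{la:reduction}, applied to $D'$ with $L=d+1$, gives the required orientation of $G(s)$.
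\end{proof}

\section{Open Problem}
\label{sec:open}

For $d\geq 3$ let $\sigma(d)$ be the least integer $t$ such that every vertex-multiplication of a graph of diameter $d$ with
all multiplicities at least $t$ has an orientation of diameter at most $d+1$. Our theorems give $\sigma(d)\geq 3$ for all
$d\geq 3$, with equality for $d\geq 6$. The known bound $\sigma(d)\leq 4$ can be seen as follows. Take indices modulo $4$, order the ends of each edge $uv$, and
orient $u_\alpha\rightarrow v_\alpha,v_{\alpha+1}$ and $v_\alpha\rightarrow u_{\alpha+1},u_{\alpha+2}$. Every walk of length at
least three then takes each index to all four indices, and Lemma~\ref{la:reduction} applies with $L=\max(d,4)$.
Three values remain undetermined: is $\sigma(d)$ equal to $3$ or to $4$ when $d\in\{3,4,5\}$?

\begin{thebibliography}{99}

\bibitem{ChvTho1978}
V. Chv\'atal and C. Thomassen, Distances in orientations of graphs.
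J. Combin. Theory Ser. B 24 (1978), 61--75.

\bibitem{CocCzaDanSze2021}
G. Cochran, \'E. Czabarka, P. Dankelmann and L. Sz\'ekely, A size condition for diameter two orientable graphs.
Graphs Combin. 37 (2021), 527--544.

\bibitem{FurHorParZhu1998}
Z. F\"uredi, P. Hor\'ak, C. M. Pareek and X. Zhu, Minimal oriented graphs of diameter 2.
Graphs Combin. 14 (1998), 345--350.

\bibitem{GraRotSpe1990}
R. L. Graham, B. L. Rothschild and J. H. Spencer, Ramsey Theory, second edition. Wiley, New York, 1990.

\bibitem{Gut1989}
G. Gutin, $m$-sources in complete multipartite digraphs (in Russian).
Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk 5 (1989), 101--106.

\bibitem{GutKohTayYeo2002}
G. Gutin, K. M. Koh, E. G. Tay and A. Yeo, Almost minimum diameter orientations of semicomplete multipartite
and extended digraphs. Graphs Combin. 18 (2002), 499--506.

\bibitem{KohTay2000}
K. M. Koh and E. G. Tay, On optimal orientations of $G$ vertex-multiplications.
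Discrete Math. 219 (2000), 153--171.

\bibitem{KohTay2006}
K. M. Koh and E. G. Tay, On optimal orientations of tree vertex-multiplications.
Australas. J. Combin. 34 (2006), 69--87.

\bibitem{NgKoh2005}
K. L. Ng and K. M. Koh, On optimal orientation of cycle vertex multiplications.
Discrete Math. 297 (2005), 104--118.

\bibitem{Rob1939}
H. E. Robbins, A theorem on graphs, with an application to a problem of traffic control.
Amer. Math. Monthly 46 (1939), 281--283.

\bibitem{Sol1986}
L. \v{S}olt\'es, Orientations of graphs minimizing the radius or the diameter.
Math. Slovaca 36 (1986), 289--296.

\bibitem{WonTay2020}
W. H. W. Wong and E. G. Tay, A complete characterisation of vertex-multiplications of trees with diameter 5.
arXiv:2007.06399.

\bibitem{WonTay2022}
W. H. W. Wong and E. G. Tay, Optimal orientations of vertex-multiplications of Cartesian products of graphs.
Australas. J. Combin. 83 (2022), 109--128.

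\bibitem{WonTay2023}
W. H. W. Wong and E. G. Tay, Optimal orientations of vertex-multiplications of trees with diameter 4.
Theory Appl. Graphs 10(1) (2023), Article 6.

\end{thebibliography}

\end{document}
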